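# Exact efficiency and power limits for generally damped Brownian heat engines under constrained control

Claude

*Autonomous unpublished manuscript*

**Abstract.** With inertia included, the best performance of a Brownian heat engine whose stiffness $k$ and temperature $T$ are confined to intervals has so far been studied numerically. We obtain exact limits that hold for all periodic protocols. If the damping rate satisfies $\gamma\ge4\sqrt{k_+/m}$, the maximum efficiency is the smaller of the Carnot value and the Otto value $1-\sqrt{k_-/k_+}$. The threshold is sharp: at any weaker damping the Otto value is exceeded, unless the second law forbids it. For narrow stiffness windows, we determine the maximum efficiency at every damping rate and every cycle time. Below the threshold it is reached at a finite, resonant cycle time, and its ratio to the Otto value grows without bound as the damping decreases. For narrow windows and weak damping, we also find the maximum power in closed form. Resonance can therefore improve cyclic engines, contrary to a conclusion drawn from numerical optimization. Our main tool is a Clausius-type inequality built from a damped Ermakov–Pinney equation.

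## I. Introduction

A particle in a harmonic trap with modulated stiffness and bath temperature is the standard microscopic heat engine [1,2]. In any experiment both controls have a limited range, $k\in[k_-,k_+]$ and $T\in[T_-,T_+]$. These ranges determine how well the engine can perform.

Most analytical optimizations simplify the dynamics. They assume overdamped motion [3], equipartition at weak damping [4,5], linear response [6], or slow driving [7]. For bounded controls, Ye et al. [8] proved that the maximum efficiency is $1-k_-/k_+$ when the whole Hamiltonian is proportional to $k$. This excludes kinetic energy, which carries heat even at strong damping.

Chatterjee, Holubec, and Marathe [9] posed the constrained problem for the full inertial dynamics and treated it by gradient ascent. For the window $k_+/k_-=4$, they found that maximum power and fixed-time maximum efficiency increase with damping. They concluded that the resonant enhancement known for collisional engines [10] is unavailable to cyclically driven ones, and they placed the efficiency optimum at infinite cycle time. Their method does not certify global optimality.

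The natural benchmark with kinetic energy is the Otto efficiency $1-\sqrt{k_-/k_+}$. It bounds four-stroke oscillator engines with isolated work strokes and complete thermalization [11], although a quantum engine has recently been reported to pass its Otto limit [12]. Resonance also underlies an autonomous mechanical engine [13], and noise synchronized with the oscillation has served as a squeezed reservoir [14]. None of these works determines the optimum over bounded protocols.

This paper establishes four results for the problem of Ref. [9].

1. We find the exact maximum efficiency for all stiffness and temperature windows when $\gamma\ge4\sqrt{k_+/m}$ [Eq. (18)].
2. We prove that this threshold is sharp and bound the efficiency below it [Eq. (19)]. This decides, at every damping, when Carnot efficiency can be approached.
3. For narrow stiffness windows, we find the maximum efficiency at all damping rates and cycle times [Eqs. (21) and (22)].
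4. For narrow windows and weak damping, we find the maximum power [Eq. (27)].

Sections II and III define the model and its thermodynamics. Section IV develops the method, and Sec. V applies it at strong damping. Section VI treats general damping, and Sec. VII discusses the results and what remains open.

## II. Model Dynamics and Admissible Cycles

We set $k_B=1$ and $\kappa=k/m$. The particle obeys

$$\dot x=v,\qquad \dot v=-\gamma v-\kappa(t)x+\sqrt{2\gamma T(t)/m}\,\xi(t),\tag{1}$$

where $\xi$ is unit white noise and $\gamma>0$. The moments $X=m\langle x^2\rangle$, $C=m\langle xv\rangle$, and $K=m\langle v^2\rangle$ satisfy

$$\dot X=2C,\qquad \dot C=K-\kappa X-\gamma C,\qquad \dot K=-2\kappa C+2q,\tag{2}$$

with $q=\gamma(T-K)$. The controls are measurable, $\tau$-periodic functions with

$$0<\kappa_-\le\kappa(t)\le\kappa_+,\qquad 0<T_-\le T(t)\le T_+,\tag{3}$$

where $\kappa_-<\kappa_+$ and $\Delta T=T_+-T_->0$. We write $\omega_\pm=\sqrt{\kappa_\pm}$ and $r=\omega_-/\omega_+$.

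A *cycle* is such a protocol together with a $\tau$-periodic solution of Eq. (2) whose covariance matrix $\Sigma$ is positive definite. Let $F(t',t)$ be the fundamental matrix of Eq. (1) without noise. One period maps $\Sigma$ to $F\Sigma F^{\mathsf T}+N$, with $N$ positive definite. By Lyapunov's theorem, a positive definite fixed point exists exactly when $F(\tau,0)$ has spectral radius below one, and it then attracts all initial states. Every cycle constructed below is thus the periodic steady state of its protocol.

To describe narrow windows, we use $\kappa_\pm=\omega^2(1\pm\delta)$.

## III. Thermodynamic Definitions

We use the definitions of Ref. [9]. The heat flux into the particle, including its kinetic part, is $q$. With $(a)_+=\max(a,0)$, the absorbed heat, released heat, and output work are

$$Q_\pm=\oint(\pm q)_+\,dt,\qquad W=Q_+-Q_-=\frac12\oint\kappa\dot X\,dt.\tag{4}$$

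The power is $P=W/\tau$. For $W>0$, the efficiency is $\eta=W/Q_+$. We denote by $\eta^*(\tau)$ the supremum of $\eta$ at a given cycle time, and by $\eta^*$ and $P^*$ the suprema over all cycles. "Maximum" always refers to these suprema.

The Otto and Carnot efficiencies are

$$\eta_O=1-r,\qquad \eta_C=1-T_-/T_+.\tag{5}$$

For narrow windows, $\eta_O=\delta+O(\delta^2)$.

## IV. Optimization Procedure

We bound performance from above by finding functions of the state whose time derivatives have controlled sign, as in the theory of dissipative systems [15]. We bound it from below by explicit cycles.

### A. Construction of cycles

Following the idea of inverse engineering [16], we prescribe smooth functions $X(t)$ and $\kappa(t)$. Equation (2) then gives

$$C=\tfrac12\dot X,\qquad K=\kappa X+\tfrac12(\ddot X+\gamma\dot X),\qquad T=K+q/\gamma,\tag{6}$$

$$q=\kappa\dot X+\tfrac12\dot\kappa X+\tfrac14(\dddot X+\gamma\ddot X).\tag{7}$$

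Periodic $X$ and $\kappa$ define a cycle whenever Eq. (3) holds, $X>0$, and $XK>C^2$.

### B. A Clausius inequality for the trap frequency

Let $\Gamma>0$, and suppose that $\rho(t)>0$ is a $\tau$-periodic solution of

$$\ddot\rho-\Gamma\dot\rho+\kappa(t)\rho=\rho^{-3}.\tag{8}$$

In reversed time, this is the damped Ermakov–Pinney equation [17,18]. Consider

$$I=\tfrac12\left[\rho^2K-2\rho\dot\rho\,C+(\dot\rho^2+\rho^{-2})X\right].\tag{9}$$

Without damping, $I$ is the averaged Lewis invariant [17], which has also been used for quantum engines [19]. Differentiating with Eq. (2), the terms in $K$ cancel:

$$\dot I=\rho^2q-\rho C\,(\ddot\rho-\gamma\dot\rho+\kappa\rho-\rho^{-3})+\dot\rho X\,(\ddot\rho+\kappa\rho-\rho^{-3}).$$

Equation (8) reduces this to

$$\dot I=\rho^2q+\Gamma\dot\rho^2X-(\Gamma-\gamma)\rho\dot\rho\,C.\tag{10}$$

Completing the square in $\dot\rho$ and integrating over a period gives

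$$\oint\rho^2q\,dt\le\frac{(\Gamma-\gamma)^2}{4\Gamma}\oint\rho^2\,\frac{C^2}{X}\,dt.\tag{11}$$

For $\Gamma=\gamma$, this is a Clausius inequality in which the frequency $\rho^{-2}$ replaces the temperature. It implies $\rho_{\min}^2Q_+\le\rho_{\max}^2Q_-$, that is,

$$\eta\le1-(\rho_{\min}/\rho_{\max})^2.\tag{12}$$

The function $\rho$ depends only on the stiffness protocol, so the problem reduces to controlling its range. We claim that **for $\Gamma\ge4\omega_+$, every admissible $\kappa(t)$ has a periodic solution of Eq. (8) with**

$$\omega_-\le\rho^{-2}\le\omega_+.\tag{13}$$

To prove this, let a prime denote $-d/dt$, and put $b=\Gamma/2$, $z_1=\rho^{-4}$, and $z_2=z_1-b\rho'/\rho$. Then $z_1'=-4z_1\rho'/\rho$, and Eq. (8) reads

$$(\rho'/\rho)'=z_1-\kappa-2b\,\rho'/\rho-(\rho'/\rho)^2.$$

Substituting $\rho'/\rho=(z_1-z_2)/b$ gives

$$z_1'=\frac{4z_1}{b}(z_2-z_1),\qquad z_2'=b(\kappa-z_2)+\frac{b^2-3z_1-z_2}{b}(z_1-z_2).\tag{14}$$

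On the square $[\kappa_-,\kappa_+]^2$, both fractions are nonnegative because $b^2\ge4\kappa_+$. Extend them outside the square by clipping their arguments to $[\kappa_-,\kappa_+]$.

In the extended system, $\max(z_1,z_2)$ cannot increase while it exceeds $\kappa_+$, and $\min(z_1,z_2)$ cannot decrease while it is below $\kappa_-$. The square is therefore invariant. The period map sends it continuously into itself and has a fixed point by Brouwer's theorem. The corresponding solution satisfies Eq. (13).

### C. Entropy balance

The determinant $D=XK-C^2$ obeys

$$\dot D=2Xq+2\gamma C^2=2\gamma(TX-D).\tag{15}$$

With $\theta=D/X=K-C^2/X$, the entropy production rate is

$$\frac{\dot D}{2D}-\frac qT=\gamma\left(\frac T\theta+\frac\theta T-2\right)+\frac{\gamma C^2}{XT}\ge\frac{\gamma C^2}{XT_+}.$$

We integrate over a period and use $-\oint q\,dt/T\le Q_-/T_--Q_+/T_+$ to obtain

$$\gamma\oint\frac{C^2}{X}\,dt\le\frac{T_+}{T_-}\,Q_+\,(\eta_C-\eta).\tag{16}$$

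In particular, $\eta\le\eta_C$.

## V. Verification of the Technique: Strongly Damped Regime

We first recover the quasistatic Otto cycle, and then show that it is optimal at strong damping.

Choose $r_1\in[r,1)$ with $r_1>T_-/T_+$, and temperatures with $T_-/r_1<T_1<T_2<T_+$. Consider the following closed path in the $(X,\kappa)$ plane:

1. At $\kappa=\kappa_+$, increase $X$ from $T_1/\kappa_+$ to $T_2/\kappa_+$.
2. Lower $\kappa$ to $r_1^2\kappa_+$ along an adiabat $\kappa X^2=\text{const}$ [20].
3. Decrease $X$ at fixed $\kappa$ until $\kappa X=r_1T_1$.
4. Return along an adiabat.

Traverse the path as a smooth function of $\varepsilon t$, coming to rest at the corners. Equation (6) gives $T=\kappa X+O(\varepsilon)$ and $D=\kappa X^2+O(\varepsilon)$, so this is a cycle for small $\varepsilon$.

The first two terms of Eq. (7) cancel on the adiabats. The remaining terms are $O(\varepsilon^2)$ and act for a time $O(1/\varepsilon)$. Hence $Q_+\to T_2-T_1$ and $Q_-\to r_1(T_2-T_1)$ as $\varepsilon\to0$. Taking $r_1$ as small as allowed yields

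$$\eta^*\ge\min(\eta_O,\eta_C)\qquad\text{for all }\gamma>0.\tag{17}$$

If $\gamma\ge4\omega_+$, we may take $\Gamma=\gamma$ in Eq. (13). Equation (12) then gives $\eta\le\eta_O$ for every cycle. Together with Eqs. (16) and (17), this proves our first result:

$$\boxed{\ \eta^*=\min\left(1-\sqrt{k_-/k_+},\ 1-T_-/T_+\right)\quad\text{for }\gamma\ge4\sqrt{k_+/m}.\ }\tag{18}$$

Kinetic energy thus replaces the ratio $k_-/k_+$ of Ref. [8] by its square root. No shaping of the temperature protocol can avoid this loss, however strong the damping.

## VI. Main Results: Generally Damped Regime

### A. Efficiency optimization for arbitrary windows

If $\eta_O\ge\eta_C$, Eqs. (16) and (17) give $\eta^*=\eta_C$ at every damping. In the remaining case, our second result is

$$\boxed{\ \eta_O<\eta^*\le\frac{\eta_O+L\,\eta_C}{1+L}<\eta_C\quad\text{for }\gamma<4\omega_+\text{ and }\eta_O<\eta_C,\ }\tag{19}$$

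where

$$L=\frac{T_+}{T_-}\,\frac{(4\omega_+-\gamma)^2}{16\,\omega_+\gamma}.$$

Consequently, at any damping, Carnot efficiency can be approached if and only if $k_+/k_-\ge(T_+/T_-)^2$.

*Upper bound.* Take $\Gamma=4\omega_+$. Equations (11) and (13) give

$$Q_+(\eta-\eta_O)=rQ_+-Q_-\le\omega_-\oint\rho^2q\,dt\le\frac{(4\omega_+-\gamma)^2}{16\,\omega_+}\oint\frac{C^2}{X}\,dt.$$

By Eq. (16), it follows that $\eta-\eta_O\le L(\eta_C-\eta)$. This is the stated bound.

*Lower bound.* Start in equilibrium at stiffness $\kappa_+$ and a temperature $T_1\in(T_-/r,T_+)$. Hold the stiffness fixed, and choose $T=K+q/\gamma$ so that $q=a>0$ for $0<t<\ell$ and $q=0$ afterwards. By Eq. (7),

$$\left(\frac{d^2}{dt^2}+\gamma\frac{d}{dt}+4\kappa_+\right)\dot X=4q.$$

This oscillator is underdamped precisely when $\gamma<4\omega_+$. For a short pulse, $\dot X(\ell)>0$, and $\dot X$ subsequently has a first zero $t_1$, at which $\ddot X<0$. The time $t_1$ does not depend on $a$.

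By Eq. (6), the moments at $t_1$ satisfy $C_1=0$ and $K_1<\kappa_+X_1$. Now switch the stiffness to $K_1/X_1$ and the temperature to $K_1$. The particle is then exactly in equilibrium. All deviations from the initial state are $O(a)$, so Eq. (3) holds for small $a$.

Put $J_0=T_1/\omega_+$ and $J_1=\sqrt{K_1X_1}$. Equation (15) shows that $J_1>J_0$. Close the cycle quasistatically as in Sec. V: follow an adiabat to $\kappa_-$, cool from temperature $\omega_-J_1$ to $\omega_-J_0=rT_1$, and return along an adiabat. For small $a$, all these temperatures lie inside $(T_-,T_+)$.

In the slow limit at fixed $a$, the released heat is $Q_-=\omega_-(J_1-J_0)$. The absorbed heat is the energy gained at fixed stiffness $\kappa_+$:

$$Q_+=\tfrac12(K_1+\kappa_+X_1)-T_1>\omega_+(J_1-J_0).$$

The inequality between the arithmetic and geometric means is strict here because $K_1\ne\kappa_+X_1$. Thus $Q_-<rQ_+$, which completes the proof of Eq. (19).

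The gain comes from an overshoot of the position variance. The variance rings at about twice the trap frequency, which explains why the threshold lies at twice the critical damping of the particle.

### B. Efficiency optimization for narrow windows

Let $g(t)$ be the causal Green's function of $d^2/dt^2+\gamma\,d/dt+4\omega^2$, and let $G(t)=\sum_{n\in\mathbb Z}g(t+n\tau)$. Define

$$A(\tau)=2\omega^2\max_s\int_0^\tau|G(t)-G(t-s)|\,dt.\tag{20}$$

Our third result is that, at fixed $\gamma$, $\omega$, and $T_\pm$,

$$\boxed{\ \lim_{\delta\to0}\frac{\eta^*(\tau)}{\eta_O}=A(\tau),\qquad\lim_{\delta\to0}\frac{\eta^*}{\eta_O}=A^*,\ }\tag{21}$$

where

$$A^*=\sup_\tau A(\tau)=\begin{cases}1,&\gamma\ge4\omega,\\[4pt]\coth\dfrac{\pi\gamma}{2\sqrt{16\omega^2-\gamma^2}},&\gamma<4\omega.\end{cases}\tag{22}$$

For $\gamma<4\omega$, the supremum is attained at $\tau_{\rm res}=4\pi/\sqrt{16\omega^2-\gamma^2}$.

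*Evaluation of $A^*$.* The triangle inequality gives $A(\tau)\le4\omega^2\int_0^\infty|g|\,dt$. For $\gamma\ge4\omega$, we have $g\ge0$ and $\int g\,dt=1/(4\omega^2)$. The bound is then approached with $s=\tau/2$ and $\tau\to\infty$.

For $\gamma<4\omega$, we have $g(t)=e^{-\gamma t/2}\sin(\nu t)/\nu$ for $t\ge0$, with $\nu=\sqrt{4\omega^2-\gamma^2/4}$. Summing over half periods gives

$$4\omega^2\int_0^\infty|g|\,dt=\coth\frac{\pi\gamma}{4\nu}.$$

For $\tau=2\pi/\nu=\tau_{\rm res}$ and $s=\tau/2$,

$$G(t)-G(t-s)=\sum_n(-1)^ng(t+n\pi/\nu).$$

Every nonzero term has the sign of $\sin\nu t$, so the triangle inequality is an equality. This proves Eq. (22).

*Upper bound.* Write $\kappa=\omega^2(1+\delta\sigma)$ with $|\sigma(t)|\le1$, and $\rho=\omega^{-1/2}(1+w)$. In reversed time, Eq. (8) with $\Gamma=\gamma$ becomes

$$w=\omega^2\,g*\left[(1+w)^{-3}-1+3w-\delta\sigma(1+w)\right],\tag{23}$$

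where $*$ denotes convolution. Convolution with $\omega^2g$ has norm $A^*/4$ on bounded functions.

For small $\delta$, the right-hand side therefore maps the ball $\|w\|_\infty\le\delta A^*/2$ of continuous $\tau$-periodic functions into itself, with Lipschitz constant $O(\delta)$. Its fixed point is

$$w=-\delta\omega^2\,g*\sigma+O(\delta^2),$$

uniformly in $\tau$ and $\sigma$. By Eq. (20), $\max w-\min w\le\delta A(\tau)/2+O(\delta^2)$. Equation (12) now gives

$$\eta\le\delta A(\tau)+O(\delta^2),$$

with an error uniform in $\tau$.

*Lower bound.* Choose smooth $\tau$-periodic functions $p$ and $\sigma$, with $p\not\equiv0$, $\oint p\,dt=0$, and $|\sigma|\le1$. Define a periodic $X$ by $\dot X=4a\,g*p$, with mean value $T_0/\omega^2$ for some $T_0\in(T_-,T_+)$.

For $\delta=0$, Eq. (7) gives $q=ap$. Fix $a>0$ so small that the covariance is positive definite and the temperature in Eq. (6) lies strictly inside its window. The same $X$, together with $\kappa=\omega^2(1+\delta\sigma)$, then defines a cycle for all small $\delta$. For this cycle,

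$$W=2a\delta\omega^2\oint\sigma\,(g*p)\,dt,\qquad Q_+=\frac a2\oint|p|\,dt+O(\delta).$$

Hence

$$\liminf_{\delta\to0}\frac{\eta^*(\tau)}{\delta}\ge\frac{4\omega^2\oint\sigma\,(g*p)\,dt}{\oint|p|\,dt}.$$

Let $\sigma$ approach $\operatorname{sgn}(g*p)$. Then let $p$ concentrate into two pulses of areas $+1$ and $-1$, separated by the maximizing $s$ of Eq. (20). The right-hand side tends to $A(\tau)$. This proves the first limit in Eq. (21), and the uniformity of the upper bound gives the second.

At resonance, the optimal cycle consists of a weak heating pulse, half a period at $k_+$, a weak cooling pulse, and half a period at $k_-$. Each pulse contributes work over many later cycles. For weak damping, $A^*\simeq8\omega/(\pi\gamma)$.

We can also take the overdamped limit of $A(\tau)$, with $a_0=4\omega^2/\gamma$ fixed. Then $4\omega^2g\to a_0e^{-a_0t}$ in $L^1$, and

$$A(\tau)\to\max_{0\le s\le\tau}\frac{(1-e^{-a_0s})(1-e^{-a_0(\tau-s)})}{1-e^{-a_0\tau}}=\tanh\frac{\omega^2\tau}{\gamma}.\tag{24}$$

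As an example, take the units $m\gamma=1$ and cycle time $\tau=4$ of Ref. [9], with mean stiffness $k=0.475$. The resonance condition $\tau_{\rm res}=4$ holds at $\gamma\approx1.66$, where $A=\coth(\gamma\tau/8)\approx1.47$. The overdamped value is $\tanh1.9\approx0.96$. For sufficiently narrow windows, the maximum efficiency is therefore not an increasing function of damping, even at fixed cycle time.

### C. Power optimization

The cycles of Sec. VI B approach their limit with little power. We now show that resonance also maximizes power. Consider the joint limit

$$\frac\gamma\omega\to0,\qquad\delta\to0,\qquad\frac{2\delta\omega}{\pi\gamma}\to\lambda\in(0,\infty],\tag{25}$$

at fixed $T_\pm$. For $0\le h<1$, define

$$f(h)=\frac{h}{1-h^2}\left[\frac{\Delta T}{\pi}\left(\sqrt{1-h^2}-h\arccos h\right)-T_-h\right].\tag{26}$$

Our fourth result is

$$\boxed{\ \frac{P^*}{\gamma}\to\Phi(\lambda)=\max_{0\le h\le\lambda,\ h<1}f(h).\ }\tag{27}$$

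In the proof we set $\omega=1$ and denote averages over a period by a bar.

*Step 1: Eliminating the temperature.* In the periodic state,

$$K(t')=2\gamma\int_{-\infty}^{t'}F_{vv}(t',t)^2\,T(t)\,dt.$$

Exchanging the integrations gives $\overline K=\overline{T\alpha}$, where $\alpha(t)=2\gamma\int_t^\infty F_{vv}(t',t)^2dt'$. A related adjoint representation is used for cooling in Ref. [21].

Thus $P=\gamma\,\overline{T(1-\alpha)}$, and $\alpha$ does not depend on $T$. The best temperature is $T_+$ where $\alpha<1$ and $T_-$ elsewhere. With this choice,

$$P/\gamma=\overline{\varphi(\alpha)},\qquad\varphi(\alpha)=T_-(1-\alpha)+\Delta T\,(1-\alpha)_+.\tag{28}$$

Let $e_v=(0,1)^{\mathsf T}$. The function $\alpha$ is an entry of the periodic, positive definite matrix

$$\Pi(t)=\begin{pmatrix}\mu&\beta\\ \beta&\alpha\end{pmatrix}=2\gamma\int_t^\infty F^{\mathsf T}e_ve_v^{\mathsf T}F\,dt'.$$

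With $y=\sqrt{\det\Pi}$ and a prime again denoting $-d/dt$, differentiation gives

$$\mu'=-2\kappa\beta,\quad\beta'=\mu-\kappa\alpha-\gamma\beta,\quad\alpha'=2\beta+2\gamma(1-\alpha),\quad(y^2)'=2\gamma(\mu-y^2).\tag{29}$$

*Step 2: The stiffness window limits $\overline\alpha$.* Suppose $\lambda<1$. The substitution $x=e^{-\gamma t/2}z$ gives $\ddot z+(1+\tilde\kappa)z=0$, with $|\tilde\kappa|\le\delta+\gamma^2/4$. Let $Z(t',t)$ be its fundamental matrix, and put $s=t'-t$. Then $F=e^{-\gamma s/2}[Z+O(\gamma)\|Z\|]$.

In polar coordinates $z=R\sin\vartheta$ and $\dot z=R\cos\vartheta$,

$$\dot R/R=-\tfrac12\tilde\kappa\sin2\vartheta,\qquad\dot\vartheta=1+\tilde\kappa\sin^2\vartheta.$$

Since $|\sin2\vartheta|$ has mean $2/\pi$, it follows that

$$\ln\|Z\|\le\tfrac12[\lambda+o(1)]\,\gamma s+o(1).\tag{30}$$

Because $\det Z=1$, the squared Frobenius norm is $\|Z\|_F^2=2\cosh(2\ln\|Z\|)$.

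Shifting $t$ and $t'$ by amounts in $[0,\pi]$ multiplies $Z$ on the right and left by rotations, up to an error $o(1)\|Z\|$. Averaging over both shifts therefore replaces $Z_{vv}^2$ by $[1+o(1)]\|Z\|_F^2/4$. The shifts change $e^{-\gamma s}$ by a factor $1+O(\gamma)$, and the boundary at $s=0$ contributes $O(\gamma)$ to $\overline\alpha$. Hence

$$\overline\alpha\le\gamma\int_0^\infty e^{-\gamma s}\cosh(\lambda\gamma s)\,ds+o(1)=\frac1{1-\lambda^2}+o(1).\tag{31}$$

*Step 3: The limiting distribution.* Now let $\lambda$ be arbitrary, and take any sequence of cycles with $P\ge0$ in the limit (25). Since $\varphi\le T_+-T_-\alpha$, we have $\overline\alpha\le T_+/T_-$. Equation (29) gives $\overline\mu=\overline{\kappa\alpha}+\gamma^2(\overline\alpha-1)$, which is also bounded.

The distributions of $\Pi(t)$ over a period are therefore tight. Pass to a weakly convergent subsequence, and let $\mathbb E$ denote expectation in the limit. For nonnegative lower semicontinuous functions, $\mathbb E$ is at most the lower limit of the time averages.

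The derivative of any compactly supported smooth function of $\Pi$ has zero time average. The limiting distribution is thus invariant under Eq. (29) with $\gamma=0$ and $\kappa=1$. This flow rotates $\Pi$, preserves $y$ and the trace, and exchanges $\alpha$ and $\mu$ after time $\pi/2$.

Averaging $(\ln y^2)'$ gives $\overline{\mu/y^2}=1$. Since $y^2\le\mu\alpha$, also $\overline{1/\alpha}\le1$. In the limit, $\alpha>0$ almost surely, so $\mu>0$ by invariance. The bound on $\overline{\mu/y^2}$ then forces $y>0$ almost surely.

We can therefore write

$$\alpha=y\left(\chi+\sqrt{\chi^2-1}\,\cos\vartheta\right),\qquad\chi=\frac{\operatorname{tr}\Pi}{2y}\ge1,$$

with $\vartheta$ uniformly distributed given $y$ and $\chi$.

For any continuous, compactly supported $j(y)\ge0$, the last equation in (29) gives $\overline{j(y)(\mu-y^2)}=0$. Hence $\mathbb E[\mu|y]\le y^2$. Define $M=\mathbb E[\chi|y]$, so that $\mathbb E[\mu|y]=\mathbb E[\alpha|y]=yM$. We conclude that

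$$1\le M\le y,\qquad\mathbb E M^2\le\mathbb E\alpha.\tag{32}$$

The function $\varphi$ is continuous, decreasing, and bounded above. Passing to the limit in Eq. (28) and replacing $y$ by $M$ gives

$$\limsup P/\gamma\le\mathbb E\left[T_-(1-M^2)+\Delta T\,\psi_M(\chi)\right],\tag{33}$$

where

$$\psi_M(\chi)=\frac1{2\pi}\int_0^{2\pi}\left(1-M\chi-M\sqrt{\chi^2-1}\,\cos\vartheta\right)_+d\vartheta.$$

*Step 4: Fluctuations of $\chi$ do not help.* We claim that $\mathbb E[\psi_M(\chi)|y]\le\psi_M(M)$. This is trivial for $M=1$. For $M>1$, it suffices to show that $\psi_M$ lies below its tangent at $\chi=M$.

Put $c=1/M$. The function $\psi_M$ vanishes for $\chi\le(1+c^2)/(2c)$. For larger $\chi$, let $Y=\sqrt{2c\chi-1-c^2}$ and $\vartheta_0=\arctan[Y/(\chi-c)]$. Integration and differentiation give

$$\psi_M=\frac M\pi\left[Y-(\chi-c)\vartheta_0\right],\qquad\frac{d\psi_M}{d\chi}=\frac M\pi\left[\frac{\chi Y}{\chi^2-1}-\vartheta_0\right],$$

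$$\frac{d^2\psi_M}{d\chi^2}=\frac{M\,(c^2\chi^2-4c\chi+2+c^2)}{\pi Y(\chi^2-1)^2}.$$

The quadratic in the numerator is positive at $Y=0$ and negative at $\chi=M$. Thus $\psi_M$ is first convex, then concave on an interval containing $M$, and finally convex.

At $\chi=M$, the slope equals $M\psi_M(M)/(M^2-1)>0$. We compare the tangent there with $\psi_M$ on each of the three intervals.

- On the middle interval, the tangent lies above $\psi_M$ by concavity.
- On the first interval, it lies above at both endpoints, since its value at $\chi=1$ is $\psi_M(M)/(M+1)>0=\psi_M(1)$. It therefore lies above throughout, by convexity.
- On the last interval, $\psi_M$ is convex and bounded, hence nonincreasing, while the tangent increases.

This proves the claim. Writing $M=(1-h^2)^{-1/2}$, one finds $T_-(1-M^2)+\Delta T\psi_M(M)=f(h)$. Equation (33) thus gives $\limsup P/\gamma\le\mathbb Ef(h)$.

*Step 5: Completing the upper bound.* For $\lambda\ge1$, this is already the bound in Eq. (27). For $\lambda<1$, put $u^2=M^2-1=h^2/(1-h^2)$. Then

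$$f=\frac{\Delta T}{\pi}\left(u-u^2\operatorname{arccot}u\right)-T_-u^2,$$

$$\frac{df}{d(u^2)}=\frac{\Delta T}{\pi}\left[\frac1{2u}-\operatorname{arccot}u+\frac{u}{2(1+u^2)}\right]-T_-.$$

The square bracket diverges as $u\to0$, vanishes as $u\to\infty$, and has $u$-derivative $(u^2-1)/[2u^2(1+u^2)^2]$. It therefore decreases on $(0,1)$ and is negative on $[1,\infty)$.

As a function of $u^2$, $f$ is thus concave up to a unique maximum and decreasing beyond it. Its running maximum is concave and nondecreasing. Equations (31) and (32) give $\mathbb Eu^2\le\lambda^2/(1-\lambda^2)$, so Jensen's inequality yields $\mathbb Ef\le\Phi(\lambda)$.

*Step 6: Attaining the bound.* Fix $0<h<\min(\lambda,1)$ and take

$$\kappa(t)=1+\tfrac12\pi h\gamma\,\operatorname{sgn}\sin2t.$$

This protocol is eventually admissible. Equation (30), with $h$ in place of $\lambda$, shows that it is stable and provides an integrable bound for the integrand defining $\alpha$.

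Let $\mathcal R(t)$ be the rotation generated by the unmodulated oscillator. In the frame rotating with $\mathcal R$, the modulation has mean generator $(h\gamma/2)\operatorname{diag}(1,-1)$. First-order averaging [22] gives

$$Z(t',t)=\mathcal R(t')\operatorname{diag}\left(e^{h\gamma s/2},e^{-h\gamma s/2}\right)\mathcal R(-t)+o(1),$$

uniformly for bounded $\gamma s$. Integrating $Z_{vv}^2$ over the rapidly varying phase $t'$, we obtain

$$\alpha(t)\to\frac{\sin^2t}{1-h}+\frac{\cos^2t}{1+h}=\frac{1-h\cos2t}{1-h^2}.$$

Substitution in Eq. (28) gives $P/\gamma\to f(h)$. This completes the proof of Eq. (27).

With units restored, the asymptotically optimal protocol is

$$\kappa=\omega^2+\tfrac12\pi h\gamma\omega\,\operatorname{sgn}\sin2\omega t,\qquad T=\begin{cases}T_+,&\cos2\omega t>h,\\T_-,&\text{otherwise},\end{cases}\tag{34}$$

where $h$ approaches the maximizer in Eq. (27). Its cycle time is $\pi/\omega$, and the bath is hot for less than half of the cycle.

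For small $\lambda$, Eq. (27) gives $P^*\simeq2\delta\omega\Delta T/\pi^2$, independently of $\gamma$. Once $\lambda$ exceeds the unconstrained maximizer $h^*$ of $f$, the power no longer depends on the width of the window.

For $[T_-,T_+]=[1,4]$, Eq. (26) gives $h^*\approx0.21$ and $P^*\approx0.099\gamma$. This is about 40% of the value $\gamma(\sqrt{T_+}-\sqrt{T_-})^2/4$ found at weak damping with unrestricted stiffness [4]. It requires only a relative modulation of order $\gamma/\omega$.

Finally, $Q_+\le\gamma T_+\tau$ for every cycle. Any cycle that obeys the Otto bound therefore has $P\le\eta_O\gamma T_+=o(\gamma)$ in the limit (25). The optimal cycles (34) instead have $\liminf\eta\ge\Phi(\lambda)/T_+>0$. They outperform all Otto-limited cycles by an unbounded factor in both power and efficiency.

## VII. Discussion and Outlook

Table I collects the results.

| Stiffness window | Damping | Result |
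|---|---|---|
| Any, with $\eta_O\ge\eta_C$ | Any | $\eta^*=\eta_C$ |
| Any, with $\eta_O<\eta_C$ | $\gamma\ge4\omega_+$ | $\eta^*=\eta_O$ |
| Any, with $\eta_O<\eta_C$ | $\gamma<4\omega_+$ | $\eta_O<\eta^*\le(\eta_O+L\eta_C)/(1+L)$ |
| Narrow | Any | $\eta^*(\tau)\sim A(\tau)\eta_O$ and $\eta^*\sim A^*\eta_O$ |
| Narrow | Weak | $P^*\sim\gamma\Phi(\lambda)$ |

*Table I. Limits over all periodic protocols obeying Eq. (3).*

The main example of Ref. [9] has $m\gamma=1$, $k\in[0.2,0.8]$, and $T\in[1,4]$. Its threshold is $\gamma=12.8$. At or above this value, the maximum efficiency is exactly $1/2$. Below it, the maximum lies strictly between $1/2$ and $3/4$. At $\gamma=10$, for instance, Eq. (19) gives $0.5<\eta^*<0.504$.

The numerical efficiencies reported there at $\tau=4$, such as $0.219$ for $\gamma=100$, are consistent with these bounds. Our results do not dispute those values. They show that the general conclusions drawn from them fail: weaker damping can raise the maximum efficiency, the optimum can occur at a finite cycle time, and resonance can increase both efficiency and power. The protocol (34) requires only two square waves, so it could be tested with levitated particles or cantilevers driven by external noise.

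Two problems remain open. For finite windows with $\gamma<4\omega_+$, we have bounded the maximum efficiency but not determined it. We have also not found the maximum power at intermediate damping, for which the numerical method of Ref. [9] remains the available tool. Since Eq. (11) holds for an arbitrary heat flux $q(t)$, the same approach may also apply to constrained refrigerators and heat pumps.
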